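\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\iI}{\mathbb{I}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title[Toric birational transformations via residues]{Gromov--Witten Theory of Toric Birational Transformations via Residues}
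\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Acosta and Shoemaker showed that when two complete toric orbifolds differ by a discrepant wall crossing, the $I$-function of one is the asymptotic expansion of a linear transform of the $I$-function of the other. We give a short proof. The transformation is defined by an explicit residue, and the expansion follows, with an exact remainder, from one application of the residue theorem. We also recover their statement for complete intersections, enlarge the sector in which the expansion holds, and correct the dependence of the transformation on the parameter $z$.
\end{abstract}

\maketitle
{\small
\tableofcontents}

\section{Introduction}

The genus zero Gromov--Witten theory of a toric orbifold is encoded in an explicit hypergeometric series, its $I$-function \cite{CCIT}. To ask how the theory changes under a toric wall crossing is therefore to ask how two such series are related. For $K$-equivalent spaces they agree after analytic continuation and a linear isomorphism \cite{CIT, CIJ}. When the discrepancy is non-zero, one series converges for all values of the variable attached to the wall, while the other generally diverges. Building on \cite{Ac, AS1}, Acosta and Shoemaker \cite{AS} showed that the divergent series is the asymptotic expansion of a linear transform of the convergent one.

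The aim of this paper is to prove their theorem directly. The only results we quote in the proof are the standard presentation of the cohomology of a toric orbifold and classical properties of the Gamma function.

\subsection{Toric results}

Let $X_+$ and $X_-$ be complete toric orbifolds which arise as GIT quotients of $\CC^m$ from adjacent chambers. Let $e$ be the primitive cocharacter normal to the wall and positive on the side of $X_+$. We assume that the sum $N$ of its weights on $\CC^m$ is positive. The $I$-functions $I^+(y,z)$ and $I^-(\tilde y,z)$ are series in variables $y_1,\dots,y_r$ and $\tilde y_1,\dots,\tilde y_r$, and the monomial $y^e$ is a positive power of $y_r$. On Chen--Ruan cohomology, write $c_1$ for multiplication by the first Chern class of $X_\pm$ and $\iota$ for the operator which multiplies each sector by its age.

\begin{theorem}[Theorem~\ref{t:main}]\label{t:intro}
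For each integer $w$ of a parity fixed by the wall crossing, there is an explicit $\CC[z,z^{-1}]$-linear map
\[L_0: H^*_{CR}(X_+)[z,z^{-1}] \to H^*_{CR}(X_-)[z,z^{-1}]\]
such that, for every $z \neq 0$, the transformation $L = z^{c_1/z-\iota}\, L_0\, z^{\iota - c_1/z}$ satisfies
\[L\cdot I^+(y,z) \sim I^-(\tilde y,z)\]
as $y_r\to\infty$ in the sector $|\arg(y^e/z^N)+\pi w| < \pi + N\pi/2$.
\end{theorem}

Given $z$, one can choose $w$ so that the sector contains $|\arg y^e|<N\pi/2$, which is the range obtained in \cite{AS}. This yields the main theorem of that paper \cite[Theorems~1.1 and~5.7]{AS}, with one correction. There $z$ is treated as a complex parameter, as it is here, but $L$ itself is written as a map of $\CC[z,z^{-1}]$-modules. Proposition~\ref{p:z} shows that no such map exists for the blow-up of $\mathbb{P}^4$ at a point, so the conjugation by powers of $z$ cannot be omitted.

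The proof in \cite{AS} is indirect. A function $\iI$ asymptotic to $I^-$ is built by Borel summation, and fractional calculus is used to show that it solves the GKZ system. The existence of $L$ then comes from the rank of a completed GKZ $D$-module, which is computed using the bigness of $I^+$ and theorems of Iritani and of Gonz\'alez--Woodward.

We instead write $L$ down, and use no differential equations. There are two steps. First, an elementary fact about cones (Lemma~\ref{l:wall}) shows that a certain residue respects the relations in the cohomology of $X_+$, and so defines $L$ (Proposition~\ref{p:res}). Second, $L\cdot I^+$ is by construction a sum of residues, and the residue theorem turns it into a partial sum of $I^-$ plus a small integral. All twisted sectors are treated at once, and it makes no difference whether $X_+$ is weak Fano. The same formula shows afterwards that $L\cdot I^+=\iI$ (Proposition~\ref{p:borel}).

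\subsection{Complete intersections}

The formula for $L$ visibly commutes with divisor classes that lie on the wall. This gives the second theorem of \cite{AS}.

\begin{theorem}[Theorem~\ref{t:ci}]
Let $Y_\pm\subset X_\pm$ be compatible complete intersections as in Section~\ref{s:ci}. Then $L\cdot I^+_Y(y,z)\sim I^-_Y(\tilde y,z)$, with the same $L$ and in the same sector.
\end{theorem}

\subsection{Relation to the crepant case and to other work}

Obtaining the asymptotic expansion of a hypergeometric series by moving a contour is an idea of Barnes \cite{Ba}. Such integrals were applied to crepant toric wall crossings by Horja \cite{Ho} and Borisov--Horja \cite{BH}. Our formula for $L$ is modelled on the residue formula of \cite[Section~4]{BH}, and our kernel is essentially theirs. Coates--Iritani--Jiang \cite{CIJ} used the method to prove the crepant transformation conjecture for toric complete intersections. They work equivariantly, so that all poles are simple, and obtain the non-equivariant limit from a comparison with a Fourier--Mukai transform. From them we take the GIT setup, the Gamma function form of $I^\pm$, and the device of treating only one variable analytically.

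For discrepant wall crossings, Mellin--Barnes integrals appear in the physics literature on brane transport \cite{HR, CLR}. The closest mathematical work is that of Shen--Shoemaker \cite{SS}. They treat standard flips of smooth projective varieties, with the quantum product restricted to the extremal curve class, by reducing to an equivariant local model and applying the asymptotics of Meijer $G$-functions. Iritani \cite{Ir} uses Landau--Ginzburg mirrors to decompose the quantum $D$-module under a discrepant toric wall crossing. The relation of that decomposition to $L$ is stated there as an expectation.

What we add is a direct verification that the residue formula is well defined on ordinary Chen--Ruan cohomology for any discrepant wall, and the resulting proof of Theorem~\ref{t:intro}. Because of this verification we need no equivariant parameters, no localization and no $K$-theory, and we never have to evaluate a residue at a multiple pole.

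\section{Toric setup}

This section fixes notation, which mostly follows \cite{CIJ, AS}. Let a torus $K\cong(\CC^*)^r$ with cocharacter lattice $\LL=\Hom(\CC^*,K)$ act on $\CC^m$ through characters $D_1,\dots,D_m\in\LL^\vee$. For $S\subset\{1,\dots,m\}$, write $\overline S$ for the complement and put $\Cone(S)=\sum_{j\in S}\RR_{\ge0}D_j$. Remove from $\Cone(\{1,\dots,m\})$ all such cones of dimension less than $r$. The connected components of what remains are the \emph{chambers}. They are open polyhedral cones, and
\begin{equation}\label{e:chamber}
\text{if $\Cone(S)$ meets a chamber $C$, then it contains $\overline C$.}
\end{equation}

Fix $\omega$ in a chamber, and call $S$ \emph{unstable} if $\omega\notin\Cone(\overline S)$. Let $U_\omega\subset\CC^m$ be the complement of the coordinate subspaces $\CC^{\overline S}$ with $S$ unstable. The toric orbifold $X_\omega=[U_\omega/K]$ is assumed to be complete.

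Throughout, $z$ is a non-zero complex number. It and the other variables come with a chosen logarithm, so sectors may be wider than $2\pi$.

\subsection{Cohomology}

For $k\in\LL\otimes\QQ$ let $J_k=\{j \mid D_j\cdot k\in\ZZ\}$. Let $H_k$ be the complex cohomology of $[(U_\omega\cap\CC^{J_k})/K]$, the sector of the inertia stack attached to $\exp(-2\pi\iu k)\in K$, and let $\mathbf 1_{[-k]}$ be its unit. This ring depends only on $k$ modulo $\LL$. It is zero unless $k$ lies in $\KK_\omega=\{k\mid\omega\in\Cone(J_k)\}$, and the Chen--Ruan cohomology is the finite sum
\[H^*_{CR}(X_\omega)=\bigoplus_{k\in\KK_\omega/\LL}H_k.\]

Let $\theta$ send a character to the first Chern class of its line bundle, and put $u_j=\theta(D_j)$. The Stanley--Reisner presentation (\cite{Da, BCS}; see \cite[Section~4]{CIJ} for the GIT form), applied to each sector, says that $\theta$ induces an isomorphism
\begin{equation}\label{e:SR}
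\Sym(\LL^\vee\otimes\CC)\Big/\Big(\prod_{j\in S\cap J_k}D_j \ \Big|\ S\text{ unstable}\Big)\ \cong\ H_k.
\end{equation}
The sets $S\cap J_k$ here are just the sets of coordinates on $\CC^{J_k}$ with no common zero on the sector. Note that \eqref{e:SR} also holds for $k\notin\KK_\omega$, since $\overline{J_k}$ is then unstable and both sides vanish.

We regard $\theta$ as a vector in $\LL\otimes H_k$ with nilpotent entries, and set
\[\xi_k=k+\theta/z.\]
If $F$ is a germ of a holomorphic function at $k\in\LL\otimes\CC$, then $F(\xi_k)\in H_k$ is defined by the Taylor series of $F$, which terminates. Put
\[P_S(\xi)=\prod_{j\in S}\sin(\pi D_j\cdot\xi).\]

\begin{lemma}\label{l:germ}
For every $k\in\LL\otimes\QQ$, the map $F\mapsto F(\xi_k)$ from germs at $k$ to $H_k$ is surjective, and its kernel is the ideal generated by the $P_S$ with $S$ unstable.
\end{lemma}

\begin{proof}
The ideal in \eqref{e:SR} is homogeneous and of finite codimension, so we may rescale by $z$ and replace polynomials by germs. Near $k$, the function $\sin(\pi D_j\cdot\xi)$ is a unit if $j\notin J_k$, and is a unit times $D_j\cdot(\xi-k)$ if $j\in J_k$.
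\end{proof}

\subsection{Wall crossing}

Let $C_+$ and $C_-$ be chambers whose closures share a facet $\overline{C_W}$. We write $X_\pm$, $\KK_\pm$, $H^\pm_k$, $\theta_\pm$ and $\xi^\pm_k$ for the corresponding objects. Let $e\in\LL$ be the primitive vector which vanishes on $\overline{C_W}$ and is positive on $C_+$. Put $e_j=D_j\cdot e$, and let $M_+$, $M_0$, $M_-$ be the sets of $j$ for which $e_j$ is positive, zero, negative. Set
\[N=\sum_{j=1}^m e_j,\qquad N_+=\sum_{j\in M_+}e_j.\]
The wall crossing is discrepant when $N\neq0$, and we label the chambers so that $N>0$. The next lemma is all that we need to know about its geometry.

\begin{lemma}\label{l:wall}
Suppose that $S$ is unstable for $X_+$ and does not contain $M_+$. Then both $S$ and $S'=M_+\cup(S\cap M_0)$ are unstable for $X_-$.
\end{lemma}

\begin{proof}
Choose $j\in M_+\setminus S$ and a point $\omega_0$ in the relative interior of $\overline{C_W}$. For small $\epsilon>0$ the point $\omega_0+\epsilon D_j$ lies in $C_+$, hence not in $\Cone(\overline S)$. Since $j\in\overline S$, it follows that $\omega_0\notin\Cone(\overline S)$. The complement of $S'$ is $M_-\cup(M_0\setminus S)$, so
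\[\Cone(\overline{S'})\cap e^\perp=\Cone(M_0\setminus S)\subset\Cone(\overline S),\]
and $\omega_0\notin\Cone(\overline{S'})$ as well. As $\omega_0\in\overline{C_-}$, neither cone meets $C_-$, by \eqref{e:chamber}.
\end{proof}

As in \cite[Section~3.1]{AS}, choose bases $p_1^\pm,\dots,p_r^\pm\in\overline{C_\pm}$ of $\LL^\vee\otimes\QQ$ with $p_i^+=p_i^-\in\overline{C_W}$ for $i<r$. Then $p_r^+\cdot e>0>p_r^-\cdot e$. The variables $y$ and $\tilde y$ are related by requiring that
\[y^\xi:=\prod_{i=1}^r y_i^{p_i^+\cdot\xi}=\prod_{i=1}^r\tilde y_i^{\,p_i^-\cdot\xi}\qquad\text{for all }\xi\in\LL\otimes\CC.\]
In particular $y^e$ is a positive power of $y_r$ and a negative power of $\tilde y_r$. We abbreviate $q=y^e/z^N$.

\subsection{The $I$-function}

The $I$-function of $X_\pm$ is
\[I^\pm=z\,y^{\theta_\pm/z}\sum_{k\in\KK_\pm}y^kI^\pm_k,\qquad
I^\pm_k=\prod_{j=1}^m\frac{\prod_{b\le0}(u_j+bz)}{\prod_{b\le D_j\cdot k}(u_j+bz)}\,\mathbf 1_{[-k]},\]
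where $b$ runs over $D_j\cdot k+\ZZ$ in the $j$th factor. The prefactor $y^{\theta_\pm/z}$ is written $\exp(\sigma_\pm/z)$ in \cite{AS}. The mirror theorem \cite{CCIT} gives these series their meaning in Gromov--Witten theory, but plays no part in comparing them.

Both series are made from the single entire function
\[g(\xi)=\frac{y^\xi}{\prod_{j}\gamma(D_j\cdot\xi)},\qquad\text{where }\gamma(x)=z^x\,\Gamma(1+x).\]
Indeed, let $\langle\,\cdot\,\rangle$ denote the fractional part, and let $\hG_\pm$ be the operator on $H^*_{CR}(X_\pm)$ which multiplies $H_k^\pm$ by the unit $z\prod_j\gamma(u_j/z-\langle-D_j\cdot k\rangle)$. The relation $\gamma(x)=zx\,\gamma(x-1)$ gives
\begin{equation}\label{e:gamma}
z\,y^{\theta_\pm/z}\,y^kI^\pm_k=\hG_\pm\, g(\xi^\pm_k).
\end{equation}
In the direction of $e$ we have
\begin{equation}\label{e:h}
g(\xi+se)=y^\xi q^s\,h(\xi,s),\qquad h(\xi,s)=\prod_{j=1}^m\frac{z^{-D_j\cdot\xi}}{\Gamma(1+D_j\cdot\xi+e_js)}.
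\end{equation}
By the functional equation of $\Gamma$, there is a function $\rho$, rational in $\xi$ and $s$, with
\begin{equation}\label{e:ratio}
h(\xi,s+1)=\rho(\xi,s)\,h(\xi,s),\qquad \lim_{|s|\to\infty}s^N\rho(\xi,s)=\prod_{e_j\ne0}e_j^{-e_j}.
\end{equation}
This holds for $\xi=\xi_k^\pm$ as well as for complex $\xi$.

Fixing the exponents of $y_1,\dots,y_{r-1}$, or equivalently of $\tilde y_1,\dots,\tilde y_{r-1}$, confines $k$ to a line $\ell\in(\LL\otimes\QQ)/\QQ e$. Thus $I^\pm$ is the formal sum over all such lines of
\[G^\pm_\ell=\hG_\pm\sum_{k\in\ell}g(\xi_k^\pm).\]

\begin{lemma}\label{l:conv}
If $p_r^\pm\cdot k<0$ then $g(\xi^\pm_k)=0$. Each series $G_\ell^+$ converges absolutely for all $y$.
\end{lemma}

\begin{proof}
Let $S=\{j\mid D_j\cdot k<0\}$. If $p_r^\pm\cdot k<0$ then $p_r^\pm\notin\Cone(\overline S)$, so $S$ is unstable for $X_\pm$ by \eqref{e:chamber}. Since $1/\Gamma(1+x)=-\Gamma(-x)\sin(\pi x)/\pi$, the germ of $g$ at $k$ is divisible by $P_S$. This proves the first claim. The set $\ell\cap\KK_+$ is a finite union of progressions $k+\ZZ e$. On each of them the terms vanish far in the negative direction, and \eqref{e:ratio} gives convergence in the positive direction.
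\end{proof}

As in \cite{AS}, asymptotic expansions are taken one line at a time.

\begin{definition}\label{d:asym}
We write $L\cdot I^+\sim I^-$ in a sector if, for every line $\ell$, some $k\in\ell$, and arbitrarily large $R$,
\[y^{-k-\theta_-/z}\,L\,G^+_\ell=z\sum_{a\in\QQ,\ a>-R}y^{ae}\,I^-_{k+ae}+O(|y^e|^{-R})\]
as $y_r\to\infty$ with $\tilde y_1,\dots,\tilde y_{r-1}$ and $z$ fixed, uniformly on closed subsectors. Here $I^-_k=0$ for $k\notin\KK_-$, and the sum is finite by Lemma~\ref{l:conv}. The estimate then holds for every $R$ and every $k\in\ell$.
\end{definition}

\section{Residues and the linear transformation}

In this section we define $L$. Fix an integer $w\equiv N_++1 \pmod 2$, write $P=P_{M_+}$, and set
\[\kappa(\xi,s)=\frac{\pi\exp(\pi\iu ws)}{\sin\pi s}\cdot\frac{P(\xi)}{P(\xi+se)}.\]
This kernel is $\LL$-periodic in $\xi$. Since $P(\xi+e)=(-1)^{N_+}P(\xi)$, the parity of $w$ makes it $\ZZ$-periodic in $s$. For $k\in\LL\otimes\QQ$, the function $\kappa(\xi_k^-,s)$ takes values in $H_k^-$ and is meromorphic in $s$, with poles only at rational numbers.

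\begin{proposition}\label{p:res}
Let $k\in\LL\otimes\QQ$ and $a\in\QQ$, and let $F$ be a holomorphic germ at $k+ae$. Then the class
\begin{equation}\label{e:res}
\Res_{s=a}\ F(\xi_k^-+se)\,\big(\pi\cot\pi s-\kappa(\xi_k^-,s)\big)\ \in\ H_k^-
\end{equation}
depends only on $F(\xi^+_{k+ae})\in H^+_{k+ae}$.
\end{proposition}

\begin{proof}
Write $\xi=\xi_k^-$. By Lemma~\ref{l:germ} it is enough to show that
\[P_S(\xi+se)\,\big(\pi\cot\pi s-\kappa(\xi,s)\big)\]
has no poles when $S$ is unstable for $X_+$.

If $S\supset M_+$, this function is a holomorphic multiple of
\[\frac{\cos(\pi s)\,P(\xi+se)-\exp(\pi\iu ws)\,P(\xi)}{\sin\pi s}.\]
The numerator vanishes at every integer, by the parity of $w$.

Otherwise Lemma~\ref{l:wall} gives $P_S(\xi)=P_{S'}(\xi)=0$ in $H_k^-$. At an integer $s$ we then have $P_S(\xi+se)=\pm P_S(\xi)=0$, which cancels the pole of the cotangent. The factors of $P_S(\xi+se)$ with $j\in M_0$ do not depend on $s$, so $P_S(\xi+se)\,\kappa(\xi,s)$ contains the factor $P_{S\cap M_0}(\xi)P(\xi)=P_{S'}(\xi)$ and is identically zero.
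\end{proof}

Thus \eqref{e:res} defines a linear map $H^+_{k+ae}\to H^-_k$. The two sectors determine $k$ modulo $\LL$ and, since $e$ is primitive, $a$ modulo $\ZZ$. By the periodicity of $\kappa$, the map depends only on the two sectors.

\begin{definition}\label{d:L}
Let $\UU:H^*_{CR}(X_+)\to H^*_{CR}(X_-)$ be the linear map whose block $H^+_{k+ae}\to H^-_k$ sends $F(\xi^+_{k+ae})$ to \eqref{e:res}, and whose blocks between all other pairs of sectors are zero. Set
\[L=\hG_-\,\UU\,\hG_+^{-1}.\]
\end{definition}

To see how $L$ depends on $z$, take $F(\xi)=\phi\big(z(\xi-k-ae)\big)$ with $\phi$ a polynomial. Then $F(\xi^+_{k+ae})=\phi(\theta_+)$, and \eqref{e:res} is a Laurent polynomial in $z$. So $\UU$ is defined over $\CC[z,z^{-1}]$. On $H_k^\pm$ we have $c_1=\sum_j u_j$ and $\iota=\sum_j\langle-D_j\cdot k\rangle$, so $\hG_\pm$ is $z^{c_1/z-\iota}$ times an automorphism of $H^*_{CR}(X_\pm)[z,z^{-1}]$. Hence
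\begin{equation}\label{e:L0}
L=z^{c_1/z-\iota}\,L_0\,z^{\iota-c_1/z}
\end{equation}
with $L_0$ defined over $\CC[z,z^{-1}]$.

\begin{remark}
The following description of $\UU$ is not needed below. For $\chi\in\LL^\vee$, the periodic function $F(\xi)=\exp(2\pi\iu\,\chi\cdot\xi)$ defines a class $\sum_{k \in \KK_\pm/\LL}F(\xi_k^\pm)$, a rescaled Chern character of the line bundle of $\chi$. If $|2\chi\cdot e+w|<N_++1$, then $F(\xi+se)\kappa(\xi,s)$ decays as $\im s\to\pm\infty$, so its residues in a period strip sum to zero. For such $\chi$, therefore, $\UU$ carries the class on $X_+$ to the class on $X_-$. This is the grade restriction rule of \cite{HHP, HR, CLR}, and $w$ is the choice of window.
\end{remark}

\section{The correspondence}

We first prove the main theorem. The two subsections after that compare it with the formulation in \cite{AS} and are not used in its proof.

\subsection{The asymptotic expansion}

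Give each $H_k^-$ a submultiplicative norm.

\begin{lemma}\label{l:stirling}
Fix $k\in\KK_-$ and a vertical strip of finite width. There is a constant $A$ such that, for $s$ in the strip with $\tau=\im s$ and $|\tau|\ge1$,
\[\|h(\xi_k^-,s)\,\kappa(\xi_k^-,s)\|\le A|\tau|^A\exp\big(-\pi w\tau-(\pi+N\pi/2)|\tau|\big).\]
\end{lemma}

\begin{proof}
Stirling's formula states that $|\Gamma(t+\iu\tau)|\sim\sqrt{2\pi}\,|\tau|^{t-1/2}\exp(-\pi|\tau|/2)$ as $|\tau|\to\infty$, uniformly for bounded real $t$. We have $\sum_j|e_j|=2N_+-N$. So, uniformly for complex $\xi$ in a small polydisc about $k$,
\begin{align*}
h(\xi,s)&=O\big(|\tau|^A\exp(\pi(N_+-N/2)|\tau|)\big),\\
\kappa(\xi,s)&=O\big(\exp(-\pi w\tau-\pi(1+N_+)|\tau|)\big).
\end{align*}
By Cauchy's inequalities the same bounds hold for each Taylor coefficient at $k$, and hence for $\xi=\xi_k^-$.
\end{proof}

\begin{theorem}\label{t:main}
The transformation $L$ of Definition~\ref{d:L} satisfies $L\cdot I^+(y,z)\sim I^-(\tilde y,z)$ as $y_r\to\infty$ in the sector $|\arg q+\pi w|<\pi+N\pi/2$.
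\end{theorem}

\begin{proof}
Fix a line $\ell$. We must compare
\[\hG_-^{-1}L\,G_\ell^+=\UU\sum_{k'\in\ell}g(\xi^+_{k'})\qquad\text{with}\qquad\hG_-^{-1}G_\ell^-=\sum_{k'\in\ell}g(\xi^-_{k'}).\]
Both have components only in the sectors $H_k^-$ with $k\in\ell\cap\KK_-$. Fix such a $k$ and write $\xi=\xi_k^-$. The $H_k^-$-component of the second expression is the formal series $\sum_{l\in\ZZ}g(\xi+le)$. Let $\Phi$ be the $H_k^-$-component of the first.

Take an irrational $R$ so large that $p_r^+\cdot(k-Re)<0$. By Lemma~\ref{l:conv}, $g(\xi^+_{k+ae})=0$ for $a<-R$. The definition of $\UU$, with $F=g$, therefore gives
\begin{align*}
\Phi&=\sum_{a>-R}\ \Res_{s=a}\ g(\xi+se)\big(\pi\cot\pi s-\kappa(\xi,s)\big)\\
&=\sum_{l\in\ZZ,\ l>-R}g(\xi+le)\ -\sum_{a>-R}\ \Res_{s=a}\ g(\xi+se)\,\kappa(\xi,s).
\end{align*}
Here $a$ runs over all rational numbers greater than $-R$, since those with $k+ae\notin\KK_+$ contribute zero to the first line by Proposition~\ref{p:res}. The sum over $l$ is finite by Lemma~\ref{l:conv}.

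Now apply the residue theorem to
\[g(\xi+se)\,\kappa(\xi,s)=y^\xi q^s\,h(\xi,s)\,\kappa(\xi,s)\]
on the strip $-R\le\re s\le n-R$, where $n$ is a positive integer. Since $|q^s|=|q|^{\re s}\exp(-\tau\arg q)$, Lemma~\ref{l:stirling} shows that this function decays exponentially at both ends of the strip when $q$ lies in our sector. By \eqref{e:ratio} and the periodicity of $\kappa$, replacing $s$ by $s+1$ multiplies it by $q\rho(\xi,s)$, which has norm at most $1/2$ once $\re s$ is large. So the integral along the right edge tends to zero as $n\to\infty$, and we obtain the exact formula
\begin{equation}\label{e:exact}
\Phi=\sum_{l\in\ZZ,\ l>-R}g(\xi+le)+\frac1{2\pi\iu}\int_{-R-\iu\infty}^{-R+\iu\infty}g(\xi+se)\,\kappa(\xi,s)\,ds.
\end{equation}
The functions $h$ and $\kappa$ do not depend on $y$. Hence, by Lemma~\ref{l:stirling} again, the integral is $y^\xi\cdot O(|q|^{-R})$, uniformly on closed subsectors. Multiplying \eqref{e:exact} by $y^{-\xi}\,\hG_-$ and using \eqref{e:gamma} gives the $H_k^-$-component of the estimate in Definition~\ref{d:asym}.
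\end{proof}

Together with \eqref{e:L0}, this proves Theorem~\ref{t:intro}. For any $z$ there is a $w$ of the required parity with $|\pi w-N\arg z|\le\pi$. The sector then contains $|\arg y^e|<N\pi/2$, and in particular all rays with $|\arg y_r|$ small.

\subsection{Regularization and the Laplace transform}

Theorem~5.7 of \cite{AS} also identifies $L\cdot I^+$ with a Borel sum $\iI$ of $I^-$. We now read this off from \eqref{e:exact}.

Put $u=(y^e)^{1/N}$, and let $\nu$ be the positive multiple of $p_r^-$ with $\nu\cdot e=-N$. With $\tilde y_1,\dots,\tilde y_{r-1}$ fixed, $y^\xi$ depends on $u$ through the factor $u^{-\nu\cdot\xi}$. So
\[\hat g(\xi)=\frac{(ux)^{\nu\cdot\xi}}{\Gamma(1+\nu\cdot\xi)}\,g(\xi)\]
depends on the new variable $x$ but not on $u$. In this notation the definitions of \cite[Section~4]{AS} become
\[I^-_{reg}=\hG_-\sum_{k\in\KK_-}\hat g(\xi_k^-),\qquad \iI=u\int_0^\infty\exp(-ux)\,I^-_{reg}\,dx,\]
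where the integral is taken along a ray, one line $\ell$ at a time.

\begin{proposition}\label{p:borel}
For each line $\ell$, the corresponding part of $I^-_{reg}$ converges for small $|x|$ and continues analytically to the sector $|N\arg(xz)-\pi w|<\pi$. If $\iI$ is defined by a ray in this sector, then $L\cdot I^+=\iI$ for $|\arg(ux)|<\pi/2$.
\end{proposition}

Every ray with $N\arg(xz)\notin\pi N_++2\pi\ZZ$ lies in such a sector for exactly one $w$. For $z>0$, the rays used in \cite{AS} correspond to $w\in\{0,1\}$.

\begin{proof}
The two conditions on arguments place $q$ in the sector of Theorem~\ref{t:main}. Keep the notation of its proof, enlarge $R$ so that $\nu\cdot(k-Re)\ge0$, and let $B(x)$ be the right side of \eqref{e:exact} with $\hat g$ in place of $g$. Up to a factor independent of $x$ and $s$, the new integrand is
\[\frac{x^{\nu\cdot\xi}\,(xz)^{-Ns}}{\Gamma(1+\nu\cdot\xi-Ns)}\,h(\xi,s)\,\kappa(\xi,s).\]
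The extra Gamma factor contributes at most $\exp(N\pi|\tau|/2)$ times a power of $|\tau|$. By Lemma~\ref{l:stirling}, the integral converges absolutely for $|N\arg(xz)-\pi w|<\pi$, and $B$ is holomorphic there with polynomial growth along rays.

Euler's integral gives $u\int_0^\infty\exp(-ux)\,\hat g(\eta)\,dx=g(\eta)$ whenever $\re(\nu\cdot\eta)>-1$. This applies on the contour and, by Lemma~\ref{l:conv}, to each non-zero term of the finite sum. By Fubini's theorem and \eqref{e:exact},
\[u\int_0^\infty\exp(-ux)\,B(x)\,dx=\Phi.\]

It remains to identify $B$. For $a<-R$ we have $g(\xi^+_{k+ae})=0$, and so $\hat g(\xi^+_{k+ae})=0$. By Proposition~\ref{p:res}, the functions $\hat g(\xi+se)\,\kappa(\xi,s)$ and $\hat g(\xi+se)\,\pi\cot\pi s$ then have the same residue at $a$. It follows that $B$ does not change when $R$ is increased by $1$. By \eqref{e:ratio}, replacing $s$ by $s-1$ multiplies the integrand by $(xz)^N$ times a rational function of $s$ which is bounded at infinity. For small $|x|$ the integral therefore tends to zero as $R$ increases, leaving $B(x)=\sum_{l\in\ZZ}\hat g(\xi+le)$.
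\end{proof}

\subsection{Dependence on $z$}

The powers of $z$ in \eqref{e:L0} are not an artifact of our construction.

\begin{proposition}\label{p:z}
Let $X_+$ be the blow-up of $X_-=\mathbb P^4$ at a point. There is no linear map $L$ with entries in $\CC[z,z^{-1}]$ such that $L\cdot I^+\sim I^-$ along some fixed ray for all $z>0$.
\end{proposition}

\begin{proof}
In a basis $H,E$ of $\LL^\vee$ the characters are $H-E$ (four times), $E$ and $H$. We have $p_1^\pm=H$, $p_2^+=H-E$ and $p_2^-=E$, so that $(e_j)=(1,1,1,1,-1,0)$, $N=3$ and $y_2=qz^3$. Take $\ell=\QQ e$ and $\tilde y_1=1$. Using the same letters for the divisor classes,
\[G_\ell^+=z\,y_2^{-E/z}\sum_{l\ge0}q^l\,\frac{\prod_{b=0}^{l-1}(E/z-b)}{\prod_{b=1}^{l}\big((H-E)/z+b\big)^4},\qquad G^-_\ell=z+\frac{H^4}{y_2}+\cdots.\]
If $L$ has entries in $\CC[z,z^{-1}]$, then the coefficient of $H^4$ in $L\,G_\ell^+$ is a finite sum
\[\sum_{a,b}z^a(\log q+3\log z)^b f_{ab}(q).\]
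The $l$th Taylor coefficient of $f_{ab}$ is $O(A^l/l!^3)$ for some $A$, so $f_{ab}$ is entire of order at most $1/3$.

Suppose the sum is asymptotic to $1/y_2$ along a ray for every $z>0$. The functions $z^a(\log z)^c$ are linearly independent, so the coefficient of each of them is bounded as $q\to\infty$ along that ray. By descending induction on $b$, each $f_{ab}$ grows at most polynomially there. By the Phragm\'en--Lindel\"of theorem, an entire function of order less than $1/2$ with polynomial growth on one ray is a polynomial. The sum is thus a polynomial in $q$ and $\log q$, and cannot be asymptotic to $1/(qz^3)$.
\end{proof}

\section{Complete intersections}\label{s:ci}

We finish with the setting of \cite[Section~6]{AS}. Let $E_1,\dots,E_n\in\LL^\vee\cap\overline{C_W}$ be characters whose line bundles on $X_\pm$ come from the coarse spaces. Let $Y_\pm\subset X_\pm$ be cut out by regular sections of their direct sum which correspond under the birational map. With $v_i=\theta_\pm(E_i)$, the $I$-functions of $Y_\pm$, pushed forward to $X_\pm$, are
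\[I_Y^\pm=z\,y^{\theta_\pm/z}\sum_{k\in\KK_\pm}y^kI_k^\pm\ \prod_{i=1}^n\prod_{b=0}^{E_i\cdot k}(v_i+bz).\]

\begin{theorem}\label{t:ci}
The transformation $L$ of Definition~\ref{d:L} satisfies $L\cdot I_Y^+(y,z)\sim I_Y^-(\tilde y,z)$ as $y_r\to\infty$ in the sector of Theorem~\ref{t:main}.
\end{theorem}

\begin{proof}
Since $E_i\cdot e=0$, the function $zE_i\cdot(\xi-k)$ takes the value $v_i$ both at $\xi^+_{k+ae}$ and at $\xi_k^-+se$. Multiplying $F$ by it in \eqref{e:res} shows that $\UU$, and hence $L$, commutes with multiplication by $v_i$. Moreover $E_i\cdot k$ is constant on each line $\ell$, so the part of $I_Y^\pm$ belonging to $\ell$ is $G_\ell^\pm$ times a polynomial in $z$ and the $v_i$ which is the same for both signs. Multiplying the expansion $L\,G_\ell^+\sim G_\ell^-$ by this polynomial gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac} P.~Acosta, \emph{Asymptotic expansion and the LG/(Fano, general type) correspondence}, arXiv:1411.4162.

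\bibitem{AS1} P.~Acosta and M.~Shoemaker, \emph{Quantum cohomology of toric blowups and Landau--Ginzburg correspondences}, Algebr. Geom. \textbf{5} (2018), 239--263.

\bibitem{AS} P.~Acosta and M.~Shoemaker, \emph{Gromov--Witten theory of toric birational transformations}, arXiv:1604.03491. Statements and numbering are quoted from the arXiv version.

\bibitem{Ba} E.~W.~Barnes, \emph{The asymptotic expansion of integral functions defined by generalised hypergeometric series}, Proc. London Math. Soc. (2) \textbf{5} (1907), 59--116.

\bibitem{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

\bibitem{BH} L.~Borisov and R.~P.~Horja, \emph{Mellin--Barnes integrals as Fourier--Mukai transforms}, Adv. Math. \textbf{207} (2006), 876--927.

\bibitem{CLR} J.~Clingempeel, B.~Le Floch and M.~Romo, \emph{Brane transport in anomalous $(2,2)$ models and localization}, arXiv:1811.12385.

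\bibitem{CCIT} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. \textbf{151} (2015), 1878--1912.

\bibitem{CIJ} T.~Coates, H.~Iritani and Y.~Jiang, \emph{The crepant transformation conjecture for toric complete intersections}, Adv. Math. \textbf{329} (2018), 1002--1087.

\bibitem{CIT} T.~Coates, H.~Iritani and H.-H.~Tseng, \emph{Wall-crossings in toric Gromov--Witten theory I: crepant examples}, Geom. Topol. \textbf{13} (2009), 2675--2744.

\bibitem{Da} V.~I.~Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys \textbf{33} (1978), 97--154.

\bibitem{HHP} M.~Herbst, K.~Hori and D.~Page, \emph{Phases of $\mathcal N=2$ theories in $1+1$ dimensions with boundary}, arXiv:0803.2045.

\bibitem{HR} K.~Hori and M.~Romo, \emph{Exact results in two-dimensional $(2,2)$ supersymmetric gauge theories with boundary}, arXiv:1308.2438.

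\bibitem{Ho} R.~P.~Horja, \emph{Hypergeometric functions and mirror symmetry in toric varieties}, arXiv:math/9912109.

\bibitem{Ir} H.~Iritani, \emph{Global mirrors and discrepant transformations for toric Deligne--Mumford stacks}, SIGMA \textbf{16} (2020), 032.

\bibitem{SS} Y.~Shen and M.~Shoemaker, \emph{Quantum spectrum and Gamma structure for standard flips}, arXiv:2502.08762.

\end{thebibliography}

\end{document}
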